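# Coexistence of Single- and Multi-Site Matter-Wave Solitons and a First-Order Transition between Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-site and multi-site bright solitons were recently observed with attractive atoms in an optical lattice. Their description as two energy minima separated by a barrier has rested on a Gaussian ansatz. We prove that the full three-dimensional Gross–Pitaevskii equation has both minima. In a deep lattice with tunneling close to half the radial trap quantum, the two types of soliton exist at the same atom number and are both nonlinearly stable. In part of this range the ground state jumps from one type to the other in a first-order transition. We also derive the asymptotic width of the single-site soliton and show that the multi-site soliton survives above the collapse threshold of an isolated site. A separate criterion, valid at any depth, gives a stable soliton at the parameters of the longest-lived state in the experiment.

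---

An attractive Bose–Einstein condensate in a waveguide can bind itself into a bright soliton [1,2]. A periodic potential adds further self-trapped states, such as discrete solitons in waveguide arrays [3] and gap solitons in repulsive condensates [4]. Cruickshank *et al.* [5] recently created lattice solitons from attractive cesium atoms. They observed single-site (SS) and multi-site (MS) solitons and interpreted them as two minima of the energy of a Gaussian wave packet.

Whether the three-dimensional Gross–Pitaevskii equation (3D-GPE) itself has two such minima has been unclear. The Gaussian model is due to Salasnich *et al.* [6] and predicts bistability and a jump of the ground state. The more accurate nonpolynomial equation in the same paper gave a smooth crossover, and the jump was attributed to the ansatz.

Rigorous results provide a stable family at small norm without a lattice [7], a second solution of saddle type [8], and small-norm solutions in fully periodic potentials [9]. A single trapped two-dimensional layer is understood up to its collapse threshold [10]. Bistability is known in discrete chains with higher-than-cubic nonlinearity [11,12] and is predicted for dipolar gases beyond mean field [13]. We know of no proof of SS–MS coexistence for the cubic 3D-GPE.

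Here we prove this coexistence and the associated transition. The work is analytical and concerns the equation without three-body loss. Its only numerical inputs are three published constants of free solitons.

In units $\hbar=m=\omega_\perp=1$, the energy per atom is

$$
E=\int\Big[\tfrac12|\nabla\psi|^2+\big(\tfrac12r^2-V_0\cos 2k_Lz\big)|\psi|^2+\pi g|\psi|^4\Big],\qquad \|\psi\|=1. \tag{1}
$$

Here $g=2a_sN/a_\perp<0$, $k_L=\pi/d_L$, and $r$ is the radial coordinate. By a *stable family* we mean a nonempty set of local minimizers of $E$ that is orbitally stable: normalized initial states sufficiently near the set, in the energy norm, stay near it for all time.

Since $E$ is unbounded below, a *ground state* means a minimizer among uncollapsed states. These are the states whose single-particle energy lies within a large fixed cutoff of the band bottom.

Let $\phi(z)>0$ be the Bloch function at the band bottom, normalized on one cell. Let $Q$ be the Townes soliton, the positive radial solution of $\nabla^2Q-Q+Q^3=0$ in the plane. We define

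$$
\frac1{2J}=\int_{\rm cell}\phi^{-2}dz,\qquad U=\int_{\rm cell}\phi^4dz,\qquad \nu=\frac{4\pi|g|U}{N_T},\qquad N_T=\|Q\|^2. \tag{2}
$$

Thus $J=1/(2m^*d_L^2)$ is the tunneling energy, with $m^*$ the effective mass. The parameter $\nu$ is the atom number in units of the collapse threshold of an isolated deep site. We use $J$ and $s=V_0/E_r$, with $E_r=k_L^2/2$, as coordinates in place of $V_0$ and $d_L$. An accordion lattice can vary them independently. We also need

$$
R=\frac{\|rQ\|^2}{N_T},\qquad M=\frac{\langle Q,(1-\nabla^2)^{-1}Q\rangle}{N_T},\qquad J_*=\sqrt{\frac{R}{8M}}. \tag{3}
$$

The known values are $N_T\approx11.701$ and $R\approx1.1875$ [14,15]. We use only $N_T>11.70$ and $1.185<R<1.19$.

Two observables distinguish the solitons. The first is the fraction $\delta$ of atoms outside the most occupied cell. The second is $K=\|\nabla_\perp\psi\|^2$, an inverse squared radial width.

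**Theorem.** *There are constants $0<J_-<J_c<J_*$, with $J_c<0.479$ and $J_*>0.48$, for which the following holds. Fix $J>0$ and $\nu$, and take $s$ sufficiently large. The meaning of "close to 1" and the positive constants $C,b,\delta_0$ depend only on $J$.*

*(i) If $J<J_*$ and $\nu<1$ is close to 1, there is a stable SS family with $\delta\le C(1-\nu)$ and*

$$
K\simeq\left[\frac{R\,(1-J^2/J_*^2)}{1-\nu}\right]^{1/2}. \tag{4}
$$

*The relative error vanishes as $s\to\infty$ followed by $\nu\to1$.*

*(ii) If $J>J_-$ and $\nu$ is close to 1, on either side, there is a stable MS family with $\delta\ge\delta_0$ and $K<b$.*

*(iii) For $\nu<1$ close to 1, the ground state is SS if $J<J_c$ and MS if $J\ge J_c$.*

*(iv) If $J_-<J<J_c$, both families exist on an interval $[\nu_1,\nu_2]\subset(0,1)$, and their energies cross at exactly one interior point $\nu_\times$. The ground state is MS below $\nu_\times$ and SS above it. The quantities $K$, $\delta$ and $dE/dg$ jump at $\nu_\times$.*

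*Each family contains a soliton centered on a lattice site.*

The two types therefore coexist for $J_-<J<J_*$, a range that contains $J=0.48\,\hbar\omega_\perp$. Complete proofs are in the Supplemental material. We describe the mechanism here.

We first consider the single-site soliton. At $\nu=1$, the radial kinetic and interaction energies of a Townes profile cancel. As the profile narrows, the trap energy falls as $1/K$. The energy gained by tunneling falls at the same rate, because the neighboring sites become detuned. In the deep-lattice limit, the lowest energy at large $K$, measured from the band center, is

$$
\frac{R-8J^2M+o(1)}{2K}. \tag{5}
$$

For $J<J_*$ this is a barrier against spreading. Lowering $\nu$ adds a term $(1-\nu)K/2$, which stops the narrowing. The balance gives Eq. (4), which reduces at $J=0$ to the law of Guo and Seiringer [10].

The multi-site soliton gains tunneling energy by keeping a finite radial width. The constant $J_c$ is the tunneling above which some state at $\nu=1$ lies below the band center. Equation (5) gives $J_c\le J_*$, and equality would allow a continuous crossover. The decisive step is the strict inequality $J_c<J_*$. We obtain it from an uncertainty-type bound on $M$ and a trial state on fifteen sites. A broad state thus becomes favorable while the narrow state is still protected by its barrier.

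The Gaussian model misses this ordering. Its broad state averages over the lattice, so in a deep lattice it lies about $V_0$ above the SS state. By (iii), the true order is the reverse for $J_c\le J<J_*$. By (ii), the MS soliton also holds more atoms than an isolated site can.

Finally, we give a criterion that needs no limit.

**Proposition.** *For any $V_0$ and $d_L$, a stable family containing an on-site soliton exists if there are $0<Y_0<Y$ with $Y>2V_0$, $0.67|g|\sqrt Y<1$, and*

$$
Y_0-2V_0e^{-k_L^2/2Y_0}+2\sqrt{1-|g|\sqrt{Y_0/\pi}}\;<\;Y-2V_0\sqrt{\frac{Y}{Y+k_L^2}}+2\sqrt{1-0.67|g|\sqrt Y}. \tag{6}
$$

The state that survived for 2 s in Ref. [5] had $N\approx1800$, $a_s=-6a_0$, $\omega_\perp=2\pi\times40$ Hz, $d_L=3.2\,\mu$m and $V_0=1.3E_r$. These nominal values give $|g|=0.83$, $k_L^2=1.83$ and $2V_0=2.38$. For $Y_0=1.2$ and $Y=3$, the left side of Eq. (6) is below 1.49 and the right side is above 1.50. The lossless 3D-GPE therefore has a stable soliton there.

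In conclusion, the two-minimum picture of lattice solitons holds in the 3D-GPE without any ansatz, and the ground state can switch discontinuously between the minima. The proof gives no explicit values for $J_-$, $\delta_0$ or the required depth. It does not establish coexistence in the shallow lattices of Ref. [5].

The result suggests a search for hysteresis in sweeps of the scattering length. As a rough guide, cesium with $d_L=532$ nm and $V_0=7.5E_r$ has $J/h\approx10$ Hz. The coexistence region would then lie near $\omega_\perp/2\pi\approx20$ Hz and $N|a_s|\approx0.1\,\mu$m.

---

# Supplemental material

## I. Energy wells and stability

**Notation.** Besides $K$, we use

$$
W=\|r\psi\|^2,\quad Z=\int\phi^2|\partial_z(\psi/\phi)|^2,\quad I=\frac{N_T}{2U}\int|\psi|^4,\quad T=K+W+Z.
$$

Let $\epsilon_0$ be the bottom of the axial band. Integration by parts gives

$$
F_\nu:=2E-2\epsilon_0-4J=T-4J-\nu I. \tag{S1}
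$$

Normalized states satisfy the uncertainty relation $KW\ge1$, so $T\ge2$. The norm $\sqrt T$ is equivalent to the energy norm $\|\psi\|_{H^1}+\|r\psi\|$.

The 3D-GPE is locally well posed in this norm and conserves norm and energy. Its solutions continue as long as $T$ stays bounded [16, Sec. 9.2].

**Wells.** Let $A$ be an open set of normalized states that is invariant under lattice translations and constant phases, and put $m=\inf_AF_\nu$. We call $A$ a *well* if

- $m<\inf_{\partial A}F_\nu$, and
- every minimizing sequence has $T$ bounded and $\liminf I>0$.

*Lemma 1. The minimizers in a well form a stable family.*

*Proof.* We follow the approach of Refs. [7,17]. Let $\psi_n$ be a minimizing sequence, and let $\Omega_j$ be the cell centered at $jd_L$. Summing the Sobolev inequality over the slabs $\mathbb R^2\times\Omega_j$ gives

$$
\int|\psi_n|^4\le C\,T(\psi_n)\sup_j\|\psi_n\|^2_{L^4(\mathbb R^2\times\Omega_j)}.
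$$

The radial trap makes the embedding into $L^4$ of one slab compact. After lattice translations, a subsequence therefore has a weak limit $\psi\ne0$. Put $\alpha=\|\psi\|^2$ and $\rho_n=\psi_n-\psi$. We may assume $T(\rho_n)\to\tau$ and $I(\rho_n)\to\iota$. All cross terms between $\psi$ and $\rho_n$ in the norm, in $T$ and in $I$ tend to zero.

Suppose $\alpha<1$. Normalize the states

$$
\sqrt{1+t/\alpha}\;\psi+\sqrt{1-t/(1-\alpha)}\;\rho_n .
$$

Their energies converge, uniformly for small $|t|$, to a quadratic polynomial in $t$. It equals $m$ at $t=0$ and has leading coefficient

$$
-\nu\left[I(\psi)/\alpha^2+\iota/(1-\alpha)^2\right]<0.
$$

For small $|t|$ and large $n$ this path stays below $\inf_{\partial A}F_\nu$, so it stays in $A$. One sign of $t$ gives an energy below $m$, a contradiction.

Hence $\alpha=1$, and $\iota=0$ by interpolation. The same argument applied to $\psi+(1-t)\rho_n$ gives the limiting energy $m-(2t-t^2)\tau$, so $\tau=0$. Thus $\psi_n\to\psi$ strongly and $F_\nu(\psi)=m$. The limit cannot lie on $\partial A$, so it is a minimizer in $A$.

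Now let a sequence of initial states approach the set of minimizers. By energy conservation the solutions cannot reach $\partial A$. They stay bounded and are global. Sampled at arbitrary times they form a minimizing sequence, so their distance from the set of minimizers tends to zero. ∎

**A broad trial state.** Normalize $e^{-r^2/2}\phi(z)\zeta(z/\Lambda)$, where $\zeta$ is a smooth bump and $\Lambda\to\infty$. This state has $K=W=1$, $Z=O(\Lambda^{-2})$ and $I\ge{\rm const}/\Lambda$, so $F_\nu<2-4J$.

If $A$ contains these states, then $m<2-4J$. Since $F_\nu\ge2-4J-\nu I$, the condition $\liminf I>0$ follows.

**On-site solitons.** We use the Fourier rearrangement idea of Ref. [18]. Replacing $\hat\psi$ by $|\hat\psi|$ preserves the norm, $K$ and $\|\partial_z\psi\|$. It does not increase $W=\|\nabla_{\xi_\perp}\hat\psi\|^2$ or the lattice energy

$$
-V_0\,{\rm Re}\int\hat\psi^*(\xi)\,\hat\psi(\xi+2k_Le_z)\,d\xi .
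$$

It does not decrease $I\propto\|\hat\psi*\hat\psi\|^2$.

Every well used below is mapped into itself by this replacement. Each therefore contains a minimizer with $\hat\psi\ge0$, whose density is largest at the origin.

**Proof of the Proposition.** The sharp three-dimensional Gagliardo–Nirenberg inequality [14] is

$$
\int|\psi|^4\le\frac{4}{3\sqrt3N_3}\|\psi\|\,\|\nabla\psi\|^3 .
$$

Here $N_3\approx18.9$ is the squared norm of the three-dimensional analogue of $Q$ [19]. We use only $N_3>18.8$. Optimizing over dilations of $z$ gives

$$
2\pi\int|\psi|^4\le\frac{4\pi}{N_3}K\|\partial_z\psi\|\le0.67\,K\|\partial_z\psi\|.
$$

Take $A=\{\|\partial_z\psi\|^2<Y\}$. Since $0.67|g|\sqrt Y<1$, bounded energy in $A$ implies bounded $T$.

On $\partial A$, let $\kappa=\langle\cos2k_Lz\rangle$. Integration by parts and Cauchy–Schwarz give

$$
k_L^2\kappa^2\le Y\langle\sin^22k_Lz\rangle\le Y(1-\kappa^2).
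$$

Together with $KW\ge1$, this bounds $2E$ on $\partial A$ from below by the right side of Eq. (6).

The left side of Eq. (6) is $2E$ for a Gaussian with $\|\partial_z\psi\|^2=Y_0$ and optimal radial width, which lies in $A$. A constant trial function shows $\epsilon_0\le0$, so $\int_{\rm cell}\phi'^2\le2V_0<Y$. The broad trial states therefore lie in $A$ as well. Hence $A$ is a well, and Lemma 1 applies. ∎

## II. The layered energy

**Definitions.** Let $u=(u_j)_{j\in\mathbb Z}$ be functions on $\mathbb R^2$, with $n_j=\|u_j\|^2$ and $\sum n_j=1$. Put

$$
K_j=\|\nabla u_j\|^2,\qquad W_j=\|ru_j\|^2,\qquad I_j=\tfrac{N_T}2\int|u_j|^4,
$$

and denote their sums by $K,W,I$. Define

$$
\mathcal E_\nu=K+W-\nu I-4JH,\qquad H=\sum_j{\rm Re}\langle u_j,u_{j+1}\rangle\in[-1,1].
$$

Again $KW\ge1$.

The function $q=Q/\sqrt{N_T}$ satisfies $\|q\|=\|\nabla q\|=\frac{N_T}2\int q^4=1$. We use two standard facts [14,20].

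- The sharp Gagliardo–Nirenberg inequality states $D_j:=n_jK_j-I_j\ge0$.
- If $\|f_n\|$, $\|\nabla f_n\|$ and $\frac{N_T}2\int|f_n|^4$ all tend to 1, then a subsequence of $f_n$ converges to $q$ in $H^1$, up to translations and phases.

Label the sites so that $n_0=\max n_j=1-\delta$. Then

$$
\mathcal E_1=\sum_j\big[(1-n_j)K_j+D_j\big]+W-4JH,\qquad H\le{\rm Re}\langle u_0,u_1+u_{-1}\rangle+\delta. \tag{S2}
$$

In particular $I\le K$, $\mathcal E_1\ge-4J$, $H\le3\sqrt\delta$, and

$$
\delta K+W\le\mathcal E_1+12J\sqrt\delta. \tag{S3}
$$

**The barrier.** Let $e(\beta)=\inf\{\mathcal E_1(u):K(u)=\beta\}$ and $\Gamma=R-8J^2M$.

*Lemma 2. $\beta\,e(\beta)\to\Gamma$ as $\beta\to\infty$.*

*Proof.* For the lower bound, take any sequence with $K=\beta\to\infty$ and $\mathcal E_1\le1$. Each nonnegative term in Eq. (S2) is at most $1+4J$. Hence $\delta=O(1/\beta)$, $D_0=O(1)$ and $\sum_{j\ne0}K_j=O(1)$, so $K_0/\beta\to1$.

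Put $\theta=\min\{(K_0-4J)/\beta,\,1-\delta\}$, which tends to 1. Since $\delta\ge n_1+n_{-1}$, Eq. (S2) gives

$$
\begin{aligned}
\mathcal E_1&\ge W_0+\sum_{j=\pm1}\Big[\theta\langle u_j,(\beta-\nabla^2)u_j\rangle-4J\,{\rm Re}\langle u_0,u_j\rangle\Big]\\
&\ge W_0-\frac{8J^2}{\theta}\langle u_0,(\beta-\nabla^2)^{-1}u_0\rangle .
\end{aligned}
$$

The second line follows by completing the square. With $f(\mathbf r)=\beta^{-1/2}u_0(\mathbf r/\sqrt\beta)$, it reads

$$
\beta\mathcal E_1\ge\|rf\|^2-\frac{8J^2}{\theta}\langle f,(1-\nabla^2)^{-1}f\rangle .
$$

Since $D_0/\beta\to0$, the functions $f$ approach translates of $q$ up to a phase. The last scalar product therefore tends to $M$.

A translate of $q$ by $\mathbf a$ has second moment $R+|\mathbf a|^2$. If the translations are bounded, Fatou's lemma gives $\liminf\|rf\|^2\ge R$. If they diverge, so does $\|rf\|$. Thus $\liminf\beta\mathcal E_1\ge\Gamma$.

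For the upper bound, put $q_\beta(\mathbf r)=\sqrt\beta\,q(\sqrt\beta\,\mathbf r)$ and take

$$
u_{\pm1}=2J(\beta-\nabla^2)^{-1}q_\beta,\qquad u_0=\sqrt{1-\delta}\,q_\beta,\qquad\delta=2\|u_1\|^2=O(\beta^{-2}), \tag{S4}
$$

with all other layers empty. Then $K=\beta+O(1/\beta)$, and $K$ is continuous in $\beta$. Substitution gives $\mathcal E_1=\Gamma/\beta+O(\beta^{-3})$. ∎

**The bound $J_*>0.48$.** Let $y=(1+|\xi|^2)^{-1/2}$, and let brackets denote averages with weight $|\hat q(\xi)|^2$. Then $\langle y^2\rangle=M$, $\langle y^{-2}\rangle=2$ and $\|\nabla\hat q\|^2=R$.

The vector field $y\xi$ has divergence $y+y^3$ and squared length $1-y^2$. Integration by parts and Cauchy–Schwarz give

$$
\langle y+y^3\rangle\le2\sqrt{R(1-M)}.
$$

For $0<y\le1$ we have

$$
y^3-1.825y^2+y-0.144=(y-0.8)^2(y-0.225)\ge-0.002\,y^{-2},
$$

because $y^2(0.225-y)\le0.0017$. Averaging yields

$$
1.825M+0.14\le2\sqrt{R(1-M)}.
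$$

If $M\ge0.641$, the left side exceeds $1.309$, while $R<1.19$ puts the right side below $1.308$. Hence $M<0.641$, and

$$
J_*^2>\frac{1.185}{8\times0.641}>0.231>0.48^2 .
$$

**The bound $J_c<0.479$.** The values $J\ge0$ for which $\mathcal E_1\ge0$ on all normalized states form a closed interval containing 0, because $\mathcal E_1$ is affine in $J$. We define $J_c$ as its right endpoint.

Take $u_j=w_j(\pi\sigma^2)^{-1/2}e^{-r^2/2\sigma^2}$, where $w_{-j}=w_j$ and

$$
(w_0,\dots,w_7)=(34,29,20,12,7,4,2,1)/\sqrt{4066}.
$$

All other $w_j$ vanish. Then $\sum w_j^2=1$, and

$$
H=\frac{3856}{4066}>0.9483,\qquad\sum w_j^4=\frac{3117718}{4066^2}>0.1885.
$$

Using $N_T/4\pi>0.931$ and optimizing $\sigma$, we find

$$
\mathcal E_1=2\sqrt{1-\tfrac{N_T}{4\pi}\textstyle\sum w_j^4}-4JH<1.8161-3.7932\,J.
$$

This is negative at $J=0.479$. Therefore

$$
J_c<0.479<0.48<J_* . \tag{S5}
$$

## III. The three-dimensional problem in a deep lattice

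**Reduction to layers.** Fix $J$ and a cutoff $L$. In this section $o(1)$ refers to $s\to\infty$. For a normalized $\psi$, define

$$
u_j=\int_{\Omega_j}\phi\psi\,dz,\qquad\chi=\psi-u_j\phi\ \text{ on }\Omega_j,\qquad\tilde u=u/\|u\|.
$$

*Lemma 3. (a) Uniformly for $T(\psi)\le L$ and $\nu\le2$, we have $\|\chi\|=o(1)$ and*

$$
K(\psi)=K(\tilde u)+K(\chi)+o(1),\qquad I(\psi)=I(\tilde u)+o(1),
$$

$$
F_\nu(\psi)\ge\mathcal E_\nu(\tilde u)+K(\chi)-o(1). \tag{S6}
$$

*(b) For each normalized layered state $v$ there are normalized states $\psi_s$ with $K(\psi_s)\to K(v)$, $I(\psi_s)\to I(v)$ and $F_\nu(\psi_s)\to\mathcal E_\nu(v)$. The convergence is uniform for bounded $K(v)+W(v)$.*

*Proof.* The on-site oscillator length is $\ell=d_L/[\pi(2s)^{1/4}]$. Cauchy–Schwarz in Eq. (2) gives $d_L^2\le1/(2J)$, so both $\ell$ and $\ell/d_L$ tend to zero.

Consider $-\partial_z^2+2V_0(1-\cos2k_Lz)$ on one cell with Neumann conditions. Its ground state is $\phi$. Call its two lowest eigenvalues $e_1$ and $e_2$. The large-depth asymptotics of Mathieu functions [21] state

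$$
\ell^2e_1\to1,\qquad\ell^2e_2\to3,\qquad\ell\phi(0)^2\to\pi^{-1/2},\qquad\ell U\to(2\pi)^{-1/2}.
$$

At fixed $\mathbf r$, let $Z_j(\mathbf r)$ be the contribution of $\Omega_j$ to $Z$. It is the quadratic form of this operator minus $e_1$, evaluated on $\chi\perp\phi$. The spectral gap, the positivity of the potential, and the one-dimensional Sobolev inequality give, in turn,

$$
\int_{\Omega_j}|\chi|^2dz\le C\ell^2Z_j,\qquad\int_{\Omega_j}|\partial_z\chi|^2dz\le CZ_j,\qquad\sup_{\Omega_j}|\chi|^2\le C\ell Z_j .
$$

Put $v_j=\psi(\cdot,jd_L)/\phi(0)$. Integrating these bounds, and applying the planar Gagliardo–Nirenberg inequality at each $z$, we obtain

$$
\|\chi\|^2+\sum_j\|v_j-u_j\|^2\le C\ell^2Z,\qquad I(\chi)\le C\ell^2ZK. \tag{S7}
$$

The squared norm, $K$ and $W$ split orthogonally between $u$ and $\chi$, and $I(\psi-\chi)=I(u)$. Cauchy–Schwarz between neighboring sites gives

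$$
Z\ge2J\sum_j\|v_{j+1}-v_j\|^2=4J\big(1-H(\tilde u)\big)+o(1).
$$

This proves (a).

For (b), define on $[jd_L,(j+1)d_L]$

$$
\psi=\phi(z)\Big[v_j+2J(v_{j+1}-v_j)\int_{jd_L}^z\phi^{-2}dz'\Big].
$$

Then $Z=2J\sum\|v_{j+1}-v_j\|^2\le8J\|v\|^2$. By Eq. (S7), $\psi$ differs in $L^2$ from the function equal to $v_j\phi$ on each $\Omega_j$ by at most $C\ell\|v\|$.

The construction is linear and commutes with $\nabla_\perp$ and with multiplication by $r$. The norm, $K$ and $W$ therefore converge, as do the cell projections in the norm $\sqrt{K+W}$. Convergence of $I$ follows from Eq. (S7). Normalizing $\psi$ completes the proof. ∎

**Choice of the dividing surface.** Suppose first that $J<J_*$, and put $J_1=\max(J,0.48)<J_*$. Lemma 2 provides $c\in(0,\frac12]$ and $b\ge16(1+J_1)$ such that

$$
\mathcal E_1\ge c/K\qquad\text{whenever }K\ge b/2 \tag{S8}
$$

at tunneling $J_1$. The inequality also holds at zero tunneling, where $\mathcal E_1\ge W\ge1/K$. Being affine in the tunneling, it holds on all of $[0,J_1]$. In particular, one pair $b,c$ serves every $J\le0.48$.

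Define $P(J)=\inf\{\mathcal E_1:K<b\}$. This function is concave and Lipschitz, with $P(0)\ge1/b$. By Eq. (S8), every state of negative energy has $K<b/2$. Hence $P\ge0$ up to $J_c$ and $P<0$ on $(J_c,J_1]$. The latter interval is nonempty by Eq. (S5). Continuity and concavity now give

$$
P(J_c)=0,\qquad J_c>0,\qquad P>0\ \text{ on }[0,J_c). \tag{S9}
$$

If instead $J\ge J_*$, then $J>J_c$. Choose a state $u_*$ with $\mathcal E_1(u_*)\le-p$, where $0<p\le1$. By Lemma 2 there is $b>\max\{K(u_*),16(1+J)\}$ such that

$$
\mathcal E_1\ge-p/4\qquad\text{whenever }K\ge b/2. \tag{S10}
$$

In either case, define the sets of three-dimensional states

$$
A_{SS}=\{K>b,\ T<L\},\qquad A_{MS}=\{K<b,\ T<L\}.
$$

Let $m_{SS}$ and $m_{MS}$ be the infima of $F_\nu$ over them. Ground states are the minimizers on $\{T<L\}$. For $\frac12\le\nu\le1+1/b$, two observations control the boundaries.

(A) On $T=L$, Lemma 3 gives $F_\nu\ge L-\nu K-4J-o(1)$. If $K\le b$ or $\nu<1$, this exceeds 2 once $L$ is large. We fix such an $L$, large enough to contain the trial states used below, before taking $s$ large.

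(B) Suppose $F_\nu(\psi)\le1$ and $T\le L$. Suppose also that $K(\psi)=b$, or that $K(\psi)\ge b$ and $\nu\le1$. Then $\mathcal E_\nu(\tilde u)\ge-4J-1-o(1)$, so Eq. (S6) gives $K(\chi)\le4J+2+o(1)$. Hence $K(\tilde u)\ge b/2$, and Eq. (S8) or (S10) applies to $\tilde u$.

**Single-site solitons.** Let $J<J_*$ and let $\varepsilon=1-\nu>0$ be small. By (A), (B) and Eq. (S8), we have $F_\nu\ge c/(2b)$ on $\partial A_{SS}$.

The single layer $q_\beta$ has $\mathcal E_\nu=\varepsilon\beta+R/\beta$. We use it with $\beta=\sqrt{R/\varepsilon}>b$ in Lemma 3(b). For a lower bound, note that if $K\ge b/2$ then

$$
\mathcal E_\nu=\nu\mathcal E_1+\varepsilon(K+W-4JH)\ge\frac c{2K}+\frac{\varepsilon K}2. \tag{S11}
$$

Together these give

$$
\sqrt{c\varepsilon}-o(1)\le m_{SS}\le2\sqrt{R\varepsilon}+o(1). \tag{S12}
$$

For small $\varepsilon$ this lies below $c/(2b)$. Minimizing sequences eventually satisfy $\nu I=T-4J-F_\nu\ge b-4J-1>0$. So $A_{SS}$ is a well, and Lemma 1 gives a stable family.

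For a minimizer, Eqs. (S11) and (S12) confine $K$ between two constant multiples of $\varepsilon^{-1/2}$. Equation (S3) then gives $\delta\le C\varepsilon+C\sqrt{\varepsilon\delta}$, so $\delta\le C'\varepsilon$. These constants are uniform for $J\le0.48$.

To sharpen the estimate of $K$, let $\varepsilon\to0$ after $s\to\infty$. Lemma 2 and the identity in Eq. (S11) bound the energy of a minimizer from below by $\Gamma/K+\varepsilon K$, up to a vanishing relative error. The trial state (S4) with $\beta=\sqrt{\Gamma/\varepsilon}$ bounds it from above by $2\sqrt{\Gamma\varepsilon}$, with the same accuracy. This forces $K\simeq\sqrt{\Gamma/\varepsilon}$ and proves (i).

**Multi-site solitons.** By Eq. (S9), we can choose $J_-\in(0,J_c)$ so that $P(J)<c/(8b)$ for $J_-<J<J_*$. Let $|1-\nu|\le c/(8b^2)$. Observations (A) and (B) and Lemma 3 give

$$
m_{MS}\le\frac c{4b}+o(1),\qquad\inf_{\partial A_{MS}}F_\nu\ge\frac c{2b}.
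$$

For $J\ge J_*$, let $|1-\nu|\le p/(4b)$. The trial state $u_*$ and Eq. (S10) give

$$
m_{MS}\le-\frac{3p}4+o(1),\qquad\inf_{\partial A_{MS}}F_\nu\ge-\frac p2-o(1).
$$

In both cases $A_{MS}$ contains the broad trial states of Sec. I. It is therefore a well, and Lemma 1 gives a stable family.

In both cases a minimizer has $\mathcal E_1(\tilde u)\le1/(4b)$ and $W(\tilde u)\ge1/b-o(1)$. Equation (S3) then gives $12J\sqrt\delta\ge1/(2b)$ for large $s$. This proves (ii), with $\delta_0=(24Jb)^{-2}$.

**The ground state.** Let $\varepsilon=1-\nu>0$. For $J<J_*$, Lemma 3 and Eq. (S8) give

$$
\min\{P(J),c/b\}-o(1)\le m_{MS}\le P(J)+\varepsilon b+o(1). \tag{S13}
$$

We compare this with Eq. (S12) for small $\varepsilon$.

- If $J<J_c$, then $P>0$, so $m_{SS}<m_{MS}$.
- If $J_c\le J<J_*$, then $P\le0$ and $\varepsilon b<\sqrt{c\varepsilon}$, so $m_{MS}<m_{SS}$.
- If $J\ge J_*$, then (B) and Eq. (S10) give $m_{SS}\ge-p/4-o(1)>m_{MS}$.

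States with $K=b$ lie above the lower of the two infima in every case. This proves (iii).

**The first-order transition.** We use the constants $b,c$ common to all $J\le0.48$. Choose $\varepsilon_1\le c/(8b^2)$ so small that, for $0<\varepsilon\le\varepsilon_1$, the SS family exists and satisfies $I>2b$ and $\delta<\delta_0/2$. This is possible because its $I$ grows as $\varepsilon^{-1/2}$ and its $\delta$ is $O(\varepsilon)$. The choice also gives $\varepsilon_1b<\frac12\sqrt{c\varepsilon_1}$.

Move $J_-$ closer to $J_c$ so that $P(J)<\frac14\sqrt{c\varepsilon_1}$ on $(J_-,J_c)$. For such a $J$, choose $\varepsilon_2\in(0,\varepsilon_1)$ with $2\sqrt{R\varepsilon_2}<P(J)$, and put $\nu_i=1-\varepsilon_i$. All estimates above are uniform on $[\nu_1,\nu_2]$. Equations (S12) and (S13) show that $m_{SS}-m_{MS}$ is positive at $\nu_1$ and negative at $\nu_2$.

The two wells do not depend on $\nu$, and $I$ is bounded on them, so both infima are continuous in $\nu$. On $A_{MS}$ we have $I\le b+1$. For $\nu<\nu'$, using a minimizer at one value as a trial state at the other gives

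$$
m_{SS}(\nu')-m_{SS}(\nu)\le-2b(\nu'-\nu),\qquad m_{MS}(\nu')-m_{MS}(\nu)\ge-(b+1)(\nu'-\nu).
$$

Thus $m_{SS}-m_{MS}$ decreases strictly and has exactly one zero $\nu_\times$. There the slope of the ground-state value of $F_\nu$ jumps by at least $b-1$. At the same point $K$ jumps from below $b$ to above $2b-o(1)$, and $\delta$ drops from at least $\delta_0$ to below $\delta_0/2$. This proves (iv). ∎
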